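\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\PDrt}{\Omega^{\mathrm{rt}}}
\newcommand{\Xb}{\overline{X}}

\title{The top-weight rational cohomology of $\cA_g$ for $g\le 7$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
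We give a short proof of the theorem of Brandt, Bruce, Chan, Melo, Moreland, and Wolfe that determines the top-weight rational cohomology of $\cA_5$, $\cA_6$, and $\cA_7$. One linear homotopy reduces it to the Betti numbers of the spaces of lattices of rank $5$, $6$, and $7$, with no use of perfect cones, inflation complexes, or explicit cycles. Elbaz-Vincent, Gangl, and Soul\'e found these Betti numbers with more than a year of computer time. We also recover them by hand, by averaging differential forms under a single Hecke operator.
\end{abstract}

\maketitle

\section{Introduction}

Write $\cA_g$ for the moduli stack of $g$-dimensional complex abelian varieties with a principal polarization. It is smooth of dimension $\binom{g+1}{2}$, so the weights of the mixed Hodge structure on $H^k(\cA_g;\QQ)$ are at most $g^2+g$. The quotient $\Gr^W_{g^2+g}H^k(\cA_g;\QQ)$ is the \emph{top-weight cohomology}. It vanishes for $g=1,2$, and for $g=3,4$ it can be read from the work of Hain \cite{Hain} and Hulek--Tommasi \cite{HT}. The next three cases are the main theorem of Brandt, Bruce, Chan, Melo, Moreland, and Wolfe \cite{BBCMMW}, which we reprove.

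\begin{maintheorem}\label{thm:A}
We have
\begin{align*}
\Gr_{30}^WH^k(\cA_5;\QQ)&\cong\begin{cases}\QQ&\text{if }k=15,20,\\0&\text{otherwise,}\end{cases}\\
\Gr_{42}^WH^k(\cA_6;\QQ)&\cong\begin{cases}\QQ&\text{if }k=30,\\0&\text{otherwise,}\end{cases}\\
\Gr_{56}^WH^k(\cA_7;\QQ)&\cong\begin{cases}\QQ&\text{if }k=28,33,37,42,\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{maintheorem}

The proof in \cite{BBCMMW} identifies these groups with the reduced homology of the link $L_g$ of the moduli space of tropical abelian varieties. This link compactifies the space $X_g$ of Euclidean lattices of rank $g$ up to similarity. That proof then has two parts. The first is combinatorial: it builds a chain complex of perfect cones, proves that an inflation subcomplex is acyclic, works out $g\le 4$ with matroids, and follows particular cycles through connecting maps. The second is the machine computation of the Voronoi complexes of $X_5$, $X_6$, $X_7$ by Elbaz-Vincent--Gangl--Soul\'e \cite{EGS}. For $g=7$ this involves millions of cells and took more than a year.

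We simplify the two parts separately. The first is replaced by the observation that $Q\mapsto(1-\tau)Q\oplus(\tau)$ contracts $L_{g-1}$ inside $L_g$. Theorem~\ref{thm:A} then follows in a few lines from the Betti numbers in \cite{EGS}, with no base case and no information about cycles. \emph{A reader who accepts those numbers, as the original proof does, has a complete proof at the end of Section~\ref{sec:comparison}.}

The machine computation is replaced by the following statement about the reductive Borel--Serre compactification $\Xb_n$ of $X_n$, whose boundary contains a copy of $\Xb_{n-1}$.

\begin{maintheorem}\label{thm:B}
For $2\le n\le7$, the graded vector space $H^*(\Xb_n;\RR)$ is isomorphic to an exterior algebra with one generator of degree $2j-1$ for each odd $j$ with $3\le j\le n$. The restriction $H^*(\Xb_n;\RR)\to H^*(\Xb_{n-1};\RR)$ is surjective.
\end{maintheorem}

To prove it, we average a closed form repeatedly over sublattices of index two. The averages converge to an invariant form by the mean ergodic theorem, and their cohomology class stays constant because there are no cusp forms of small weight. The Betti numbers of $X_n$ then come out of a table with seven rows. This second part does quote substantial general theorems on automorphic forms, namely Franke's comparison theorem, Clozel's purity lemma, and the functional equation of Rankin--Selberg $L$-functions. They serve only to show that one operator is unipotent, and they supply no Betti number.

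\medskip
\noindent{\bf Relationship with earlier work on the tropical link.}
The recursion in Theorem~\ref{thm:recursion} is known. It appears in Brown \cite[Proposition 15.8]{Brown} and in Brown--Chan--Galatius--Payne \cite{BCGP}, where it is deduced from the acyclicity theorem of \cite{BBCMMW}. We do not use that theorem. Our homotopy is the continuous form of inflation. The idea of adjoining a growing circle to a flat torus is due to Odaka, who used it to contract the union of all the $L_g$ \cite[\S2]{Odaka}.

\medskip
\noindent{\bf Relationship with automorphic computations.}
The absence of cusp forms of small weight has been applied to the cohomology of $\SL_n(\ZZ)$ by Grbac--Grobner \cite{GG} and Deng \cite{Deng}, and to the full cohomology of $\cA_4$ and $\cA_5$ by Ji--Payne \cite{JP}. To compute the classes with trivial Hecke eigenvalues, Deng and Ji--Payne use Franke's topological model \cite{Franke08}. Theorem~\ref{thm:B} is a counterpart of that model, and the averaging argument lets us do without the model and without any analysis of Eisenstein series. We borrow special forms from Goresky--Harder--MacPherson \cite{GHM}, a local computation from Zucker \cite{Zucker01} (see also Nair \cite{Nair}), and a positivity argument from Miller \cite{Miller}. The convergence we need is a weak form of the equidistribution of Hecke points \cite{COU}.

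\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:comparison} deduces Theorem~\ref{thm:A} from the Betti numbers of $X_5$, $X_6$, $X_7$. Section~\ref{sec:invariant} proves Theorem~\ref{thm:B}. Section~\ref{sec:computations} computes those Betti numbers, and then treats $g=8,9,10$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and the tropical link}
Let $\Omega_g$ be the cone of positive definite quadratic forms on $\RR^g$, and $\PDrt_g$ the cone of positive semidefinite forms with rational kernel. Put
\[
X_g=\Omega_g/(\GL_g(\ZZ)\times\RR_{>0}),\qquad
L_g=(\PDrt_g\setminus\{0\})/(\GL_g(\ZZ)\times\RR_{>0}).
\]
Here a subset of $\PDrt_g$ is closed if it meets every rational polyhedral subcone in a closed set.

An \emph{admissible decomposition} is a $\GL_g(\ZZ)$-invariant rational polyhedral fan $\Sigma$ with support $\PDrt_g$ and finitely many orbits of cones. Smooth admissible decompositions exist. They are locally finite on $\Omega_g$, and finitely many of their cones cover any given rational polyhedral subcone of $\PDrt_g$ \cite[Chapter II]{AMRT}, \cite[IV.2]{FC}. So $L_g$ is a compact polyhedron, glued from the simplices of any smooth $\Sigma$, and it contains $X_g$ as an open subset. The orbit of a form $Q$ is determined by the Euclidean lattice $\ZZ^g/(\ZZ^g\cap\ker Q)$. Hence $Q\mapsto Q\oplus(0)$ is a continuous bijection $L_{g-1}\to L_g\setminus X_g$, and by compactness a homeomorphism.

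\subsection{Poincar\'e polynomials}
Write $P_c(Y)=\sum_i\dim H^i_c(Y;\QQ)\,t^i$, and set
\[
u_g=P_c(X_g),\qquad p_g=\sum_i\dim\widetilde H^i(L_g;\QQ)\,t^i .
\]
Inequalities between polynomials are meant coefficient by coefficient.

\section{A comparison theorem for $\cA_g$ and the space of lattices}\label{sec:comparison}

We start from the same standard consequence of mixed Hodge theory as \cite{BBCMMW}; see also \cite[Corollary 2.9]{OO}.

\begin{proposition}\label{prop:deligne}
The dimension of $\Gr^W_{g^2+g}H^k(\cA_g;\QQ)$ is the coefficient of $t^{g^2+g-1-k}$ in $p_g$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be a smooth separated Deligne--Mumford stack of dimension $d$ with a normal crossings compactification whose boundary complex is $\Delta$. Deligne's weight spectral sequence gives $\Gr^W_{2d}H^k(\mathcal X;\QQ)\cong\widetilde H_{2d-1-k}(\Delta;\QQ)$ \cite[Theorem 5.8]{CGP}. The toroidal compactification of $\cA_g$ attached to a smooth $\Sigma$ has normal crossings boundary. Its strata and their toric charts are given by the cones of $\Sigma$ modulo $\GL_g(\ZZ)$ \cite[Theorem IV.5.7]{FC}, so its boundary complex is $L_g$.
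\end{proof}

\begin{theorem}\label{thm:recursion}
For $g\ge2$ the inclusion $L_{g-1}\to L_g$ is null-homotopic, and
\begin{equation}\label{eq:rec}
u_g=p_g+t\,p_{g-1}.
\end{equation}
\end{theorem}

\begin{proof}
Choose a smooth admissible decomposition of $\PDrt_{g-1}$. Let $\nu$ be the function that is linear on each cone and equals $1$ on the primitive generator of each ray. It is $\GL_{g-1}(\ZZ)$-invariant, and $L_{g-1}=\{\nu=1\}/\GL_{g-1}(\ZZ)$. Consider
\[
(Q,\tau)\longmapsto\begin{pmatrix}(1-\tau)Q&0\\0&\tau\end{pmatrix}\in\PDrt_g\setminus\{0\},\qquad \nu(Q)=1,\quad 0\le\tau\le1 .
\]
This map is $\GL_{g-1}(\ZZ)$-equivariant. It is continuous, since for $Q$ in a cone $\sigma$ it takes values in the rational polyhedral cone $\sigma\oplus\RR_{\ge0}$. It therefore descends to a homotopy from the inclusion to a constant map. The long exact sequence of the pair $(L_g,L_{g-1})$ now breaks into the short exact sequences
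\[
0\to\widetilde H^{i-1}(L_{g-1};\QQ)\to H^i_c(X_g;\QQ)\to\widetilde H^i(L_g;\QQ)\to0.\qedhere
\]
\end{proof}

The only other input is the following.

\begin{proposition}\label{prop:betti}
We have
\[
u_5=t^9+t^{14},\qquad u_6=t^{10}+t^{11}+t^{15},\qquad u_7=t^{12}+t^{13}+t^{18}+t^{22}+t^{27}.
\]
\end{proposition}

This is \cite[Theorem 4.3]{EGS}, since the Voronoi complex considered there computes the rational homology of the pair $(L_g,L_g\setminus X_g)$. We give an independent proof in Section~\ref{sec:computations}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:rec} we have $p_6\le u_6$ and $tp_6\le u_7$, so $p_6\le t^{11}$. We also have $tp_5\le tu_5=t^{10}+t^{15}$. Since $p_6+tp_5=t^{10}+t^{11}+t^{15}$, both bounds are equalities. Thus
\[
p_5=t^9+t^{14},\qquad p_6=t^{11},\qquad p_7=u_7-tp_6=t^{13}+t^{18}+t^{22}+t^{27}.
\]
By Proposition~\ref{prop:deligne}, the degrees $k$ are obtained by subtracting these exponents from $29$, $41$, and $55$, respectively.
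\end{proof}

\section{Invariant forms and the reductive Borel--Serre compactification}\label{sec:invariant}

In this section we prove Theorem~\ref{thm:B}. Cohomology has real coefficients unless stated otherwise. A form on the orbifold $X_n$ is a $\GL_n(\ZZ)$-invariant form on the symmetric space $\Omega_n/\RR_{>0}$. Let $I_n$ be the space of $\GL_n(\RR)$-invariant forms. They are closed and coclosed, and $I_n$ is the exterior algebra on
\[
\omega_{2j-1}=\operatorname{tr}\bigl((Q^{-1}dQ)^{2j-1}\bigr),\qquad j\text{ odd},\quad 3\le j\le n;
\]
see \cite[\S10]{Borel} and \cite{Brown}. The forms $\omega_{2j-1}$ are additive for block sums and vanish on $1\times1$ blocks.

\subsection{The compactification}
We recall the standard description of $\Xb_n$; see \cite[\S4]{Zucker82}, \cite{GHM}, or \cite[Part III]{BJ}. It is a compact Hausdorff space whose points are the \emph{words} $(\Lambda_1,\dots,\Lambda_r)$ in similarity classes of lattices of positive ranks $n_1+\dots+n_r=n$. Its strata are the products $X_{n_1}\times\dots\times X_{n_r}$, and concatenation $\Xb_a\times\Xb_b\to\Xb_{a+b}$ is a closed embedding. We embed $\Xb_{n-1}$ in $\Xb_n$ by prefixing the letter $\ZZ$.

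For coordinates near a point $x$ of such a stratum, write
\[
Q=h^{T}\operatorname{diag}(e^{2a_1}Q_1,\dots,e^{2a_r}Q_r)\,h,\qquad \det Q_i=1,\qquad s_i=a_{i+1}-a_i,
\]
with $h$ in the group $N(\RR)$ of block upper unitriangular matrices. Then $x$ has a basis of neighborhoods that meet $X_n$ in the quotient by a finite group of
\[
W=U\times(c,\infty)^{r-1}\times N(\RR)/N(\ZZ).
\]
Here $(Q_1,\dots,Q_r)$ ranges over a small ball $U$ around a lift of $x$, and $c>0$ is large. Let $\theta=dh\,h^{-1}$. For an entry $\theta_{jk}$ in block $(i,i')$, with $i<i'$, put $\alpha_{jk}=s_i+\dots+s_{i'-1}$. Up to bounded factors, the metric on $W$ is
\begin{equation}\label{eq:metric}
(\text{Euclidean metric on }U)+\sum_i ds_i^2+\sum_{j,k}e^{-2\alpha_{jk}}\theta_{jk}^2 .
\end{equation}
If $\rho$ is the distance from a base point of $X_n$, then $1+\rho$ is comparable to $1+|s|$ on $W$.

\subsection{Two de Rham complexes}
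A smooth form on $X_n$ is \emph{special} if, near each $x\in\Xb_n$, it is pulled back from $U$. This condition defines a complex of sheaves on $\Xb_n$ whose restriction to each stratum is the de Rham complex of that stratum. It is fine, because a bump function on $U$ times cutoffs in the $s_i$, equal to $1$ near infinity, is special. So the complex $S_n$ of special forms computes $H^*(\Xb_n)$. Restriction to $\Xb_{n-1}$ is induced by the boundary value map $\res\colon S_n\to S_{n-1}$.

A special form is bounded and has bounded covariant derivative. Indeed, $Q\mapsto(Q_1,\dots,Q_r)$ is equivariant for the block upper triangular group, which acts isometrically on both sides and transitively on the source. So this map has bounded derivatives, and $\Xb_n$ is compact.

We need a larger complex in which to take limits. Let $E_n$ consist of the continuous forms $\omega$ on $X_n$ whose distributional derivative $d\omega$ is continuous and which satisfy
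\[
\sup\, e^{-\varepsilon\rho}\bigl(|\omega|+|d\omega|\bigr)<\infty\quad\text{for every }\varepsilon>0 .
\]
These norms make $E_n$ a complex of Fr\'echet spaces. It contains both $S_n$ and $I_n$. The next lemma is a variant of Zucker's computation of $L^p$-cohomology for large $p$ \cite[\S3.1]{Zucker01}.

\begin{lemma}\label{lem:poincare}
The inclusion $S_n\subset E_n$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Imposing the growth condition locally on $\Xb_n$ gives a complex of sheaves. It is fine, being a module over the special functions. So it suffices to show that its stalks resolve $\RR$, and we may work on $W$.

Forget the entries of $h$ one at a time, starting with those farthest from the diagonal. This presents $W$ as a tower of principal circle bundles over $U\times(c,\infty)^{r-1}$. Give each stage $V$ the metric \eqref{eq:metric} with the forgotten terms omitted. For a linear form $\beta(s)$ with nonnegative coefficients, let $E_\beta(V)$ be the complex defined by
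\[
|\omega|+|d\omega|=O(e^{-\beta(s)+\varepsilon|s|})\quad\text{for every }\varepsilon>0.
\]
We claim that $E_0(V)$ has cohomology $\RR$ in degree $0$ only, and that $E_\beta(V)$ is acyclic for $\beta\ne0$.

On $U\times(c,\infty)^{r-1}$ this is the usual proof of the Poincar\'e lemma. For $\beta=0$, integrate radially from a point, which costs a factor $O(1+|s|)$. For $\beta\ne0$, integrate from infinity along the rays $s+\RR_{\ge0}(1,\dots,1)$, on which the integrand decays exponentially.

Now let $V\to V'$ be the step that forgets $h_{jk}$. The circle acts isometrically with orbits of length $e^{-\alpha_{jk}}\le1$, so the usual homotopy between the identity and the circle average preserves $E_\beta(V)$. An invariant form is $\omega'+\theta_{jk}\wedge\omega''$ with $\omega',\omega''$ pulled back from $V'$. Sending it to $\omega''$ gives an exact sequence
\[
0\to E_\beta(V')\to E_\beta(V)^{S^1}\to E_{\beta+\alpha_{jk}}(V')[-1]\to0 .
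\]
Surjectivity holds because $d\theta=\theta\wedge\theta$, so that $\theta_{jk}$ and $d\theta_{jk}$ both have norm $O(e^{\alpha_{jk}})$. The last term is acyclic by induction, and the claim follows.
\end{proof}

\subsection{The Hecke operator}
Let $\cL=\SL_n(\RR)/\SL_n(\ZZ)$ be the space of lattices of covolume one in $\RR^n$, with its invariant probability measure. A form on $X_n=\mathrm O(n)\backslash\cL$ is the same as an $\mathrm O(n)$-equivariant function $F\colon\cL\to\bigwedge\mathfrak p^*$, where $\mathfrak p$ is the space of traceless symmetric matrices. Define
\[
(TF)(\Lambda)=\frac1{2^n-1}\sum_{[\Lambda:\Lambda']=2}F(2^{-1/n}\Lambda').
\]
The operator $T$ commutes with $d$, and on functions on $\cL$ it commutes with $\SL_n(\RR)$. We show that it is unipotent on cohomology. This is the only place where the bound $n\le7$ is used.

\begin{fact}[{\cite[Theorem 18]{Franke98}, \cite[Theorems 1.4 and 2.3]{FS}}]\label{fact:franke}
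Every system of Hecke eigenvalues in $H^*(\SL_n(\ZZ);\CC)$ is that of a representation parabolically induced from $\pi_1\otimes\dots\otimes\pi_r$. Here the $\pi_i$ are cuspidal automorphic representations of groups $\GL_{m_i}$ over $\QQ$, with $\sum m_i=n$, unramified at all primes. Their infinitesimal characters together form a permutation of $(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$.
\end{fact}

The next lemma is a small case of \cite[Theorem 9.3.2]{CL}. We include a proof by the method of \cite{Miller}, to show that no computer is needed.

\begin{lemma}\label{lem:cusp}
Let $\pi$ be a cuspidal automorphic representation of $\GL_m$ over $\QQ$, unramified at all primes. Suppose that its infinitesimal character consists of real numbers $\mu_1>\dots>\mu_m$ whose differences are integers at most $6$. Then $m=1$.
\end{lemma}

\begin{proof}
By Clozel's purity lemma \cite[Lemme 4.9]{Clozel}, we may twist $\pi$ so that it is unitary and the Langlands parameter of $\pi_\infty$ restricts to $\bigoplus_j(z/\bar z)^{\mu_j}$ on $\CC^\times$. If $m=2$, then $\pi$ comes from a holomorphic cusp form for $\SL_2(\ZZ)$ of weight $\mu_1-\mu_2+1\le7$, and there is none.

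Suppose $m\ge3$. With the usual factors $\Gamma_\RR$ and $\Gamma_\CC$, form the completed Rankin--Selberg function
\[
\xi(s)=s(s-1)\,L(s,\pi\times\pi^\vee)\prod_{j=1}^m\Gamma_\RR(s+\delta_j)\prod_{j<k}\Gamma_\CC(s+\mu_j-\mu_k).
\]
Here $\delta_j\in\{0,1\}$, and some $\delta_j$ is $0$ because the parameter tensored with its dual contains the trivial representation. The function $\xi$ is entire of order one, is real on $\RR$, satisfies $\xi(s)=\xi(1-s)$, and has no zeros with $\operatorname{Re}s>1$. In that half-plane $\log L$ is a Dirichlet series with nonnegative coefficients. For these facts see \cite[\S2]{RS}. Hence $(L'/L)(2)\le0$, and Hadamard factorization gives $(\xi'/\xi)(2)=\sum_{\xi(z)=0}\operatorname{Re}\frac1{2-z}\ge0$.

At $s=2$, the logarithmic derivatives of $\Gamma_\RR(s)$ and $\Gamma_\RR(s+1)$ are less than $-0.86$ and $-0.55$. That of $\Gamma_\CC(s+w)$ is $1+\frac12+\dots+\frac1{w+1}-2.415\ldots$, the constant being Euler's constant plus $\log2\pi$. This is negative for $w\le4$, less than $0.04$ for $w=5$, and less than $0.18$ for $w=6$. Among the differences $\mu_j-\mu_k$, the value $5$ occurs at most twice and $6$ at most once. Therefore
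\[
0\le(\xi'/\xi)(2)<1.5-0.86-2(0.55)+2(0.04)+0.18=-0.2,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:unipotent}
The operator $T$ preserves $S_n$, and for $n\le7$ it is unipotent on $H^*(S_n)$.
\end{proposition}

\begin{proof}
Let $m\le7$, and apply Fact~\ref{fact:franke} to $\SL_m(\ZZ)$. By Lemma~\ref{lem:cusp}, the $\pi_i$ are the characters $|\cdot|^{(m-1)/2},\dots,|\cdot|^{(1-m)/2}$ in some order. So every system of eigenvalues is that of the constant function. In particular the transpose of $T$, which averages over superlattices of index two, is unipotent on $H^*(\SL_m(\ZZ))$. By Poincar\'e duality, $T$ is unipotent on the compactly supported cohomology of the oriented orbifold $\mathrm{SO}(m)\backslash\SL_m(\RR)/\SL_m(\ZZ)$, and hence on its summand $H^*_c(X_m)$.

A lattice near the point $(\Lambda_1,\dots,\Lambda_r)$ of $\Xb_n$ carries a flag whose graded pieces are close to the $\Lambda_i$ up to scale. Passing to a sublattice of index two replaces exactly one graded piece by a sublattice of index two, and shifts the $s_i$ by constants. Each such sublattice of the $i$th piece arises $2^{n_{i+1}+\dots+n_r}$ times, as one sees by counting homomorphisms to $\ZZ/2$. So $T$ preserves $S_n$, and it acts on boundary values on $X_{n_1}\times\dots\times X_{n_r}$ by
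\[
\sum_{i=1}^r\frac{(2^{n_i}-1)\,2^{n_{i+1}+\dots+n_r}}{2^n-1}\,T_i,
\]
where $T_i$ is the operator of the $i$th factor. The coefficients sum to $1$ and the $T_i$ commute. By the K\"unneth formula, this operator is unipotent on the compactly supported cohomology of the stratum.

Finally, filter $S_n$ by the vanishing of boundary values on closed unions of strata, adding one stratum at a time. The filtration is $T$-stable, and its graded pieces are the compactly supported de Rham complexes of the strata. So $T$ is unipotent on $H^*(S_n)$.
\end{proof}

\subsection{Averaging}
By \eqref{eq:metric} the volume form on $W$ decays exponentially in $|s|$, so the forms in $E_n$ are square-integrable. Let $\av\colon E_n\to I_n$ be the orthogonal projection, which replaces $F$ by its mean over $\cL$. It kills $dE_n$, since invariant forms are coclosed and $X_n$ is complete. Hence $I_n\to H^*(E_n)$ is injective.

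\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $I_n\to H^*(E_n)\cong H^*(\Xb_n)$ is surjective. By Lemma~\ref{lem:poincare}, any class is represented by a closed special form $F$. Put
\[
F_k=\tfrac1k(F+TF+\dots+T^{k-1}F).
\]
The operator $T$ is a contraction of $L^2(\cL)$, so by the mean ergodic theorem $F_k$ converges in $L^2$ to the projection of $F$ to the $T$-fixed functions.

These functions are constant. Indeed, if $Tf=f$, then the mean of $|f(\Lambda)-f(2^{-1/n}\Lambda')|^2$ over pairs $\Lambda'\subset\Lambda$ of index two is $2\|f\|^2-2\langle Tf,f\rangle=0$. For $\gamma\in\SL_n(\ZZ[1/2])$, the lattices $\ZZ^n$ and $\gamma\ZZ^n$ share a sublattice of $2$-power index. So the lift of $f$ to $\SL_n(\RR)$ is invariant under the dense subgroup $\SL_n(\ZZ[1/2])$, and is constant almost everywhere.

Thus $F_k\to\av F$ in $L^2$. The $F_k$ are uniformly bounded and equicontinuous, because $F$ has bounded derivatives along $\SL_n(\RR)$ and $T$ commutes with this group. They therefore converge uniformly on compact sets, and hence in $E_n$. Since $H^*(E_n)$ is finite-dimensional, $dE_n$ is closed by the open mapping theorem, and so $[F_k]\to[\av F]$. But $[F_k]$ is a polynomial in $k$ by Proposition~\ref{prop:unipotent}. A convergent polynomial is constant, so $[F]=[F_1]=[\av F]$.

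It remains to treat restriction. For a lattice $\Lambda$ of rank $n-1$ and $\delta>0$, set
\[
\ell(\Lambda)=\Bigl(\sum_{0\ne v\in\Lambda}|v|^{-n}\Bigr)^{-1/n},\qquad
\phi_\delta(\Lambda)=\delta\,\ell(\Lambda)\ZZ\oplus\Lambda .
\]
The gradients of the functions $\log|v|$ are uniformly bounded, so that of $\log\ell$ is bounded. Hence $\phi_\delta\colon X_{n-1}\to X_n$ is smooth and Lipschitz, and it pulls $E_n$ back into $E_{n-1}$. By additivity, $\phi_\delta^*\omega_{2j-1}=\omega_{2j-1}$.

The number $\ell(\Lambda)$ is at most the length of a shortest vector of $\Lambda$. So if $\Lambda\to x\in\Xb_{n-1}$ and $\delta\to0$, then $\phi_\delta(\Lambda)\to(\ZZ,x)$, and $\phi_\delta(\Lambda)$ has the same $U$-coordinate as $\Lambda$. For a given special form $F$, it follows that $\phi_\delta^*F=\res F$ near $x$ for all small $\delta$. By compactness of $\Xb_{n-1}$, this holds everywhere once $\delta$ is small enough.

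Now let $\omega\in I_n$ be a monomial in the $\omega_{2j-1}$, and choose a special form $F=\omega+d\eta$ with $\eta\in E_n$. For small $\delta$ we get $\res F=\phi_\delta^*\omega+d\phi_\delta^*\eta$, which represents the same monomial on $X_{n-1}$. These monomials span $I_{n-1}\cong H^*(\Xb_{n-1})$.
\end{proof}

\section{Computations on the cohomology of $X_g$ and $\cA_g$}\label{sec:computations}

\subsection{Ranks up to seven}
For $n\ge2$, let $Z_n=\Xb_n\setminus\Xb_{n-1}$ be the set of words whose first letter has rank at least $2$. Let $B_n=Z_n\setminus X_n$, and put $z_n=P_c(Z_n)$ and $b_n=P_c(B_n)$. Theorem~\ref{thm:B} gives $z_n=P_c(\Xb_n)-P_c(\Xb_{n-1})$. That is,
\begin{equation}\label{eq:z}
z_n=0\quad(n\text{ even}),\qquad z_n=t^{2n-1}\prod_{3\le j<n,\ j\text{ odd}}(1+t^{2j-1})\quad(n\text{ odd}).
\end{equation}
The long exact sequence for the closed subset $B_n\subset Z_n$ gives
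\begin{equation}\label{eq:u}
u_n\le z_n+t\,b_n,\quad\text{with equality if $z_n$ and $b_n$ share no exponent.}
\end{equation}
Filter $B_n$ by the closed subsets on which the last letter has rank at most $m$. The successive differences are $Z_{n-m}\times X_m$ for $1\le m\le n-2$. Their long exact sequences give
\begin{equation}\label{eq:b}
c_n\coloneqq\sum_{m=1}^{n-2}z_{n-m}u_m=b_n+(1+t)q_n\quad\text{for some polynomial }q_n\ge0 .
\end{equation}
In particular, $b_n=c_n$ unless $c_n$ has two consecutive exponents.

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
The space $X_1=L_1$ is a point. Starting from it, we fill in Table~\ref{tab:main} one row at a time, using \eqref{eq:z}, \eqref{eq:b}, \eqref{eq:u}, and \eqref{eq:rec} for the successive columns.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}\hline
n&z_n&c_n&u_n=z_n+tc_n&p_n=u_n-tp_{n-1}\\\hline
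1&&&1&0\\
2&0&0&0&0\\
3&t^5&0&t^5&t^5\\
4&0&t^5&t^6&0\\
5&t^9+t^{14}&0&t^9+t^{14}&t^9+t^{14}\\
6&0&t^9+t^{10}+t^{14}&t^{10}+t^{11}+t^{15}&t^{11}\\
7&t^{13}+t^{18}+t^{22}+t^{27}&t^{11}&t^{12}+z_7&z_7\\\hline
\end{array}
\]
\caption{The Poincar\'e polynomials for $n\le7$.}\label{tab:main}
\end{table}

In no row do $z_n$ and $c_n$ share an exponent, so \eqref{eq:u} is always an equality. The only consecutive exponents in any $c_n$ are $9$ and $10$ in $c_6$. There $tb_6=u_6\ge tp_5$, so $t^9$ occurs in $b_6$, which forces $q_6=0$. Thus $b_n=c_n$ in every row.
\end{proof}

This completes a proof of Theorem~\ref{thm:A} that uses no machine computation.

\subsection{Results for $g\ge8$}
Lemma~\ref{lem:cusp} remains true with $6$ replaced by $10$, by \cite[Theorem 9.3.2]{CL} applied to the unitary twist of $\pi$. With this input, the proofs of Theorem~\ref{thm:B} and of \eqref{eq:z} apply for all $n\le11$. The following consequence contains the vanishing results of \cite[Theorem B]{BBCMMW}, which cover $k\ge60$, $79$, $99$ for $g=8$, $9$, $10$.

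\begin{theorem}
For $g\le10$ we have $\Gr^W_{g^2+g}H^k(\cA_g;\QQ)=0$ whenever $k>g^2-g$. Moreover, $\Gr^W_{72}H^k(\cA_8;\QQ)$ is $\QQ^2$ for $k=51,56$, and is zero otherwise.
\end{theorem}

\begin{proof}
For $n\le11$, the polynomial $z_n$ is divisible by $t^{2n-1}$. By induction, $u_n\le z_n+tc_n$ is divisible by $t^{2n-2}$. Since $tp_g\le u_{g+1}$, the polynomial $p_g$ is divisible by $t^{2g-1}$ for $g\le10$.

Next, $c_8=z_7u_1+z_5u_3+z_3u_5=p_7+2t^{14}+2t^{19}$. As $tb_8=u_8\ge tp_7$, we get $(1+t)q_8\le2t^{14}+2t^{19}$, so $q_8=0$. Hence $p_8=tc_8-tp_7=2t^{15}+2t^{20}$. Both assertions now follow from Proposition~\ref{prop:deligne}.
\end{proof}

The divisibility of $u_n$ by $t^{2n-2}$ holds for every $n$, by Deng's recent proof of the Church--Farb--Putman conjecture \cite{Deng}.

\end{document}
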